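\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fl}{\mathfrak l}
\newcommand{\Et}{\widetilde E}

\begin{document}

\title{On the equation $x^2+dy^6=z^p$ for every square-free $d\ge 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every square-free $d\ge1$ the equation $x^2+dy^6=z^p$ has no non-trivial primitive solution for a set of primes $p$ of positive density. For $d=10$, $14$ and $15$ we exclude all large primes, and for $d=11$ we enlarge the known set of excluded primes. The proofs combine two Frey curves, a sign in the symplectic argument, and a cubic residue condition on the exponent.
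\end{abstract}

\maketitle

\section*{Introduction}

A generalized Fermat equation with fixed coefficients is expected to have only obvious solutions once one of its exponents is large. The modular method confirms this for many choices of the coefficients, but it seldom applies to every member of a family. This article concerns the family
\begin{equation}\label{eq:main}
x^2+dy^6=z^p,
\end{equation}
where $d$ is a positive square-free integer and $p$ is a prime.

\begin{defi}
An integer solution $(A,B,C)$ of \eqref{eq:main} is \emph{primitive} when $\gcd(A,B,C)=1$, and \emph{non-trivial} when $ABC\ne0$.
\end{defi}

Such solutions do not exist for large $p$ when $d=1$ (\cite{BC}), $d=3$ (\cite{Kou}) or $d=2,6$ (\cite{PT}). Golfieri, Pacetti and Villagra Torcomian \cite{GPV1} examined the other values up to $20$ by computing spaces of newforms. Their theorems cover all large primes for $d=5,13,19$, and certain congruence classes of primes for $d=7,11,15$ (but see Remark~\ref{rem:57}). The values $d=10,14,17$ were beyond the reach of the computations. In \cite{GPV2} they excluded all large $p$ when $d\equiv19\pmod{24}$ is prime and the class number of $\Q(\sqrt{-d})$ is prime to $3$.

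These works attach to a solution the two curves
\[
E=E_{A,B}: y^2+6B\sqrt{-d}\,xy-4d(A+B^3\sqrt{-d})y=x^3,
\qquad
\Et=\Et_{A,B}: y^2=x^3+3dB^2x+2dA.
\]
The first is a $\Q$-curve over $\Q(\sqrt{-d})$, and the second is defined over $\Q$. After level lowering, each of them is congruent modulo $p$ to a newform whose level is bounded in terms of $d$. Two difficulties arise when $d$ is arbitrary.

\vspace{5pt}
\noindent{\bf Problem 1:} Describe the newforms that can occur, without computing any space of modular forms.
\vspace{5pt}

We show in Theorem~\ref{thm:aux} that for the curve $E$ they all come from identities $x^2+dy^2=2^a3^b$ in which $y$ is nearly a cube. Such identities do exist, for instance
\begin{equation}\label{eq:identities}
79^2+5\cdot2^6=3^8,\qquad 181^2+7=2^{15},\qquad 5^2+11\cdot2^6=3^6,\qquad 8^2+17=3^4.
\end{equation}
The corresponding curves belong to the same families as $E$ and $\Et$, so a comparison of traces of Frobenius does not discard them.

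\vspace{5pt}
\noindent{\bf Problem 2:} Find exponents $p$ for which all these curves can be discarded at once, without knowing what they are.
\vspace{5pt}

Solving both problems gives our main result, in which no square-free value of $d$ is left out.

\begin{thmA}
Let $d\ge1$ be square-free. There are effectively computable positive integers $N_d$ and $M_d$ such that \eqref{eq:main} has no non-trivial primitive solution for any prime $p>N_d$ with $p\equiv-1\pmod{M_d}$.
\end{thmA}

Within the range of \cite{GPV1} we obtain more.

\begin{thmB}
Equation \eqref{eq:main} has no non-trivial primitive solution in the following cases:
\begin{enumerate}
\item $d\in\{10,14,15\}$ and $p$ is larger than an effectively computable constant;
\item $d=11$, $p\ge557$, $p\equiv\pm3\pmod 7$ and $p\not\equiv\pm4,\pm6\pmod{13}$.
\end{enumerate}
\end{thmB}

For $d=15$ this removes the congruence condition of \cite{GPV1}, although the identities $1+15=2^4$ and $7^2+15=2^6$ obstruct an argument based on $E$ alone. For $d=11$ it raises the density of excluded primes from $1/2$ to $11/18$.

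\begin{remark}
One expects Theorem A to hold with no congruence condition on $p$. We do not prove this, and in particular we cannot prove it for the four values of $d$ in \eqref{eq:identities}. The constants $N_d$ given by our proof are also far larger than the bounds that a computation of newforms yields.
\end{remark}

The solution of Problem 1 builds on the comparison of inner twists introduced in \cite{GPV2}, and on the reduction to unit equations familiar from \cite{FS}. The main idea for Problem 2 goes back to Halberstadt and Kraus \cite{HK}, who used it for $ax^p+by^p+cz^p=0$ with $abc$ odd: a discriminant valuation of the Frey curve is congruent modulo $p$ to a \emph{negative} integer, while that of a fixed curve is positive. We compare this sign with a symplectic criterion at a prime of additive reduction, as was done for $x^2+y^3=z^p$ in \cite{FNS}. The values $d=5$ and $d=17$ escape this argument in one case. For them we combine modular information with a factorization of the equation, in the spirit of \cite{CS}.

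Section~\ref{sec:curves} deals with Problem 1. Section~\ref{sec:discard} deals with Problem 2 and proves Theorem A. Section~\ref{sec:small} proves Theorem B.

\section{Replacing newforms by elliptic curves}\label{sec:curves}

Theorem A is known for $d\le3$, so from now on $d\ge5$. Put $s=\sqrt{-d}$ and $K=\Q(s)$. A bar denotes conjugation in $K$, and $\Nm$ denotes the norm. We say that $p$ is \emph{large} if it exceeds an effectively computable constant depending only on $d$.

Throughout, $(A,B,C)$ is a non-trivial primitive solution with $p\ge7$. Then $A$, $dB$, $C$ are pairwise coprime, $C>1$, and every prime dividing $C$ splits in $K$. We write
\begin{equation}\label{eq:u}
\beta=A+B^3s,\qquad u=\bar\beta/\beta,\qquad\text{so that}\qquad 1-u=2B^3s/\beta .
\end{equation}
We often use the following consequence of Hasse's bound: if two elliptic curves have isomorphic $p$-torsion and good reduction at a prime $\fl\nmid p$ with $4\sqrt{\Nm\fl}<p$, then their traces of Frobenius at $\fl$ are equal.

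\subsection{Curves with an isogeny of degree 3}
For $w\ne0,1$ consider the curve
\begin{equation}\label{eq:Fw}
F_w: y^2+3xy+\frac{y}{1-w}=x^3,\qquad \Delta=\frac{-27w}{(1-w)^4},
\end{equation}
whose $j$-invariant is
\begin{equation}\label{eq:j}
j(w)=\frac{27(w-1)(1-9w)^3}{w}=1728-\frac{27(27w^2-18w-1)^2}{w}.
\end{equation}
The point $(0,0)$ has order $3$. A curve with a rational $3$-isogeny and $j\ne0$ is a quadratic twist of some $F_w$. The parameter $w$ is a coordinate on $X_0(3)$, in which the Fricke involution is $w\mapsto1/w$. The Frey curve $E$ is isomorphic to $F_u$.

Let $k$ be a finite extension of $\Q_\ell$, $\ell\neq p$, with normalized valuation $v$. For an elliptic curve $X/k$, let $e=e(X)$ be the order of the image of inertia acting on $X[p]$. We recall two standard facts (\cite[\S5]{Ser}, \cite{Kr90}).
\begin{itemize}
\item If $v(j)<0$, then $e\mid 2p$, and $p\mid e$ exactly when $p\nmid v(j)$.
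\item If $v(j)\ge0$, then $e\mid24$. For $\ell\ne3$ we have $3\mid e$ exactly when $3\nmid v(\Delta)$. For $\ell=3$ we have $4\mid e$ exactly when $v(\Delta)$ is odd.
\end{itemize}
In particular, $p\mid e$ forces potentially multiplicative reduction, while $3\mid e$ or $4\mid e$ forces potentially good reduction.

Suppose that $\ell=3$ and $v(j)\ge0$, and let $k^t$ be the maximal tamely ramified extension of $k$. We call $X$ \emph{strongly wild} if $k^t(X[p])=k^t(\sqrt[3]{\delta})$ for some $\delta\in k^t$ whose valuation is not divisible by $3$ in the value group of $k^t$. This property depends only on $X[p]$. It can be tested on the $2$-torsion, because $k^t(X[p])=k^t(X[4])=k^t(X[2])$.

\begin{lemma}\label{lem:local}
Let $X/k$ be a quadratic twist of $F_w$, and put $n=|v(w)|-3v(3)$.
\begin{enumerate}[(a)]
\item $X$ has potentially multiplicative reduction if and only if $n>0$. In that case $-v(j)\in\{n,3n\}$.
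\item If $n\le0$ and $\ell\ne3$, then $3\mid e$ if and only if $3\nmid v(1-w)$.
\item If $n\le0$ and $\ell=3$, then $4\mid e$ if and only if $v(3w)$ is odd.
\item If $n\le0$ and $\ell=3$, then $X$ is strongly wild if and only if $v(1-w)$ is positive and prime to $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:j}. Parts (b) and (c) follow from \eqref{eq:Fw}, since twisting multiplies $\Delta$ by a sixth power.

The points of order $2$ of $F_w$ are $(-t^{-2},t^{-3})$, where $t^3-3(1-w)t+2(1-w)=0$. By Cardano's formula they generate $k^t(\sqrt[3]\delta)$ with $\delta=(1-\sqrt w)/(1+\sqrt w)$. We have $v(\delta)=\pm v(1-w)$ if $v(1-w)>0$, and $v(\delta)=0$ otherwise. This proves (d).
\end{proof}

\begin{lemma}\label{lem:mod9}
Let $w\in K$ have norm $1$, and let $\ell\equiv1\pmod3$ be a prime which is inert in $K$. Let $X/K$ be a quadratic twist of $F_w$ with good reduction at $\ell$ and trace of Frobenius $a$ there. Then $a^2\equiv(1+\ell^2)^2\pmod9$ if and only if $\Nm(1-w)$ is a cube in $\Q_\ell$.
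\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(b) we have $3\mid v_\ell(1-w)$. Hence $F_w$ also has good reduction, and we may assume that $X=F_w$. Then $a\equiv1+\ell^2\not\equiv0\pmod3$, so the congruence means that $9\mid\#X(\F_{\ell^2})$.

This happens exactly when $X$ or $X/\langle(0,0)\rangle$ has all its $3$-torsion defined over $\F_{\ell^2}$. Both curves have a point of order $3$ over this field, which contains the cube roots of unity. So the condition is that one of the two discriminants be a cube. Up to cubes, these discriminants are $w/(1-w)$ and its conjugate. Finally, an element of $\F_{\ell^2}^\times$ is a cube if and only if its norm is a cube in $\F_\ell$.
\end{proof}

\subsection{The curve attached to the lowered form}
The next result extends \cite{GPV2} by keeping track of the degree of the $\Q$-curve.

\begin{prop}\label{prop:descent}
If $p$ is large, there is an elliptic curve $E'/K$ without complex multiplication and with good reduction outside $6d$, such that $E'[p]\simeq E[p]$ and $E'$ is a quadratic twist of $F_{u_0}$ for some $u_0\in K$ of norm $1$.
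\end{prop}

\begin{proof}
\emph{Level lowering.} By Lemma~\ref{lem:local}(a), $j(E)$ is not integral at the primes dividing $C$, so $E$ has no complex multiplication. Over $\overline\Q$ it is $3$-isogenous to its conjugate. Since $3$ is not a square, $E$ is not isogenous to a curve over $\Q$. For such curves Le Fourn \cite{LF}, refining Ellenberg \cite{Ell}, proves that the projective mod $p$ representation of $\Gal_\Q$ is surjective when $p\nmid3D$ and $p>\max(2\cdot10^{13},50D^{1/4}\log D)$, where $-D$ is the discriminant of $K$. Thus the projective image of $\Gal_K$ on $E[p]$ contains $\mathrm{PSL}_2(\F_p)$.

By \cite{PT} there are a finite order character $\chi$ of $\Gal_K$ and a Dirichlet character $\varepsilon$, depending only on $d$ and unramified outside $6d$, and a newform $f$ of weight $2$ and Nebentypus $\varepsilon$, such that $\rho_f|_{\Gal_K}\simeq\rho_E\otimes\chi$. Moreover, $f$ is congruent modulo a prime above $p$ to a weight $2$ newform $g$ of Nebentypus $\varepsilon$, whose level is bounded in terms of $d$ and supported on $6d$. So $g$ lies in a finite set depending only on $d$. It has no complex multiplication, because its residual image is large.

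\emph{Inner twists.} Let $\ell\nmid6dp$ be a prime. If $\ell\mid C$, then $a_\ell(g)^2\equiv\varepsilon(\ell)(\ell+1)^2$, and the two sides are different algebraic integers. If $\ell\nmid C$, then $a_\ell(g)\equiv a_\ell(f)$, and $a_\ell(f)$ lies in a finite set depending only on $d$ and $\ell$. Hence for any given $T$, once $p$ is big enough in terms of $d$ and $T$,
\begin{equation}\label{eq:agree}
\ell\nmid C\quad\text{and}\quad a_\ell(f)=a_\ell(g)\qquad\text{for all primes }\ell\le T,\ \ell\nmid6d.
\end{equation}

Let $L\supset K$ be a finite Galois extension of $\Q$ on which $\chi$ becomes trivial. For $\sigma\in\Gal_\Q$, the space $\Hom_{\Gal_L}(\rho_f,\rho_{f^\sigma})$ is a line. The group $\Gal_\Q$ acts on it by a character $\psi_\sigma$, and $f^\sigma=f\otimes\psi_\sigma$. The restriction of $\psi_\sigma$ to $\Gal_K$ is $\chi^\sigma/\chi$, so $\psi_\sigma$ lies in a finite set depending only on $d$. Take $T$ beyond the Sturm bounds for all the possible pairs $g^\sigma$, $g\otimes\psi_\sigma$, with their Euler factors at $6d$ removed. Then \eqref{eq:agree} gives
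\begin{equation}\label{eq:twists}
g^\sigma=g\otimes\psi_\sigma\qquad\text{for all }\sigma\in\Gal_\Q.
\end{equation}
Neither form has complex multiplication. So $\sigma$ fixes $f$ if and only if $\psi_\sigma=1$, and the same holds for $g$. Thus $f$ and $g$ have the same coefficient field $H$, of degree $n$ say, and the same inner twists.

\emph{The curve.} By \cite[Theorem 5.1]{Rib}, the algebra $\End^0_{\overline\Q}(A_f)$ is a crossed product determined by the coefficient field and the inner twists of $f$. By Faltings' isogeny theorem, $A_f$ is isogenous to $E^n$ over $L$. Hence $\End^0_{\overline\Q}(A_g)\simeq\End^0_{\overline\Q}(A_f)\simeq M_n(\Q)$.

The character $\chi$ takes values in $H$, since $\chi(\fl)a_\fl(E)\in H$ and $a_\fl(E)\neq0$ for a set of primes of density one. After an isogeny we can therefore twist $A_g/K$ by $\chi^{-1}$. Call the result $A'$. By \eqref{eq:twists}, its Tate module is, after extension of scalars, a sum of $n$ copies of $\rho_g|_{\Gal_K}\otimes\chi^{-1}$. By Faltings' theorem $\End^0_K(A')$ has dimension $n^2$, so it is all of $M_n(\Q)$. Thus $A'$ is $K$-isogenous to $(E')^n$ for an elliptic curve $E'/K$ with $\rho_{E'}\otimes\chi\simeq\rho_g|_{\Gal_K}$. This curve has no complex multiplication, has good reduction outside $6d$, and is isogenous over $\overline\Q$ to its conjugate. Since $E[p]$ is irreducible, every curve in the $K$-isogeny class of $E'$ has $p$-torsion isomorphic to $E[p]$.

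\emph{The degree.} Let $\mu:\overline{E'}\to E'$ be a cyclic isogeny, of degree $m$. Choose an inert prime $\ell\nmid6d$ with $a_\ell(f)a_\ell(g)\ne0$, and a Frobenius element $\tau$ at $\ell$. The map $P\mapsto\mu(\tau P)$ on a Tate module of $E'$ is proportional to $\rho_g(\tau)$, because both induce the same conjugation on the image of an open subgroup of $\Gal_K$. This map comes from an endomorphism of degree $m\ell$ of the reduced curve, whose trace is an integer $t$. Comparing $\mathrm{trace}^2/\det$ gives $m\,a_\ell(g)^2=\varepsilon(\ell)t^2$. In the same way $3a_\ell(f)^2/\varepsilon(\ell)$ is the square of an integer. By \eqref{eq:twists} the ratio $a_\ell(g)/a_\ell(f)$ is rational, so $m=3k^2$ for some integer $k$.

We finish as in \cite{Elk}. The isogeny $\mu$ is unique up to sign, so its kernel is defined over $K$ and its conjugate is its dual up to sign. Factor $\mu$ into cyclic isogenies of degrees $k$, $3$, $k$. The two middle curves are conjugate to each other, and one of them can be taken $K$-isogenous to $E'$. Replace $E'$ by that curve. It gives a point of $X_0(3)(K)$ whose conjugate is its image under the Fricke involution. Its coordinate $u_0$ therefore satisfies $\bar u_0=1/u_0$.
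\end{proof}

\subsection{An auxiliary equation}
By Hilbert's Theorem 90 there are coprime integers $x,y$ with
\begin{equation}\label{eq:u0}
\gamma=x+ys,\qquad u_0=\bar\gamma/\gamma,\qquad 1-u_0=2ys/\gamma.
\end{equation}
The values $j(1)=0$ and $j(-1)=54000$ correspond to complex multiplication, so $u_0\ne\pm1$ and $xy\ne0$. We keep this notation for the rest of the article.

\begin{thm}\label{thm:aux}
Let $p$ be large. Then $x^2+dy^2=2^a3^b$ for some $a,b\ge0$, and the following hold.
\begin{enumerate}
\item $3\mid v_\ell(y)$ for every prime $\ell\nmid6d$.
\item $a\ge3$ if and only if $2\mid C$, and $b\ge4$ if and only if $3\mid C$.
\item If $\gcd(C,6)=1$, then $(d,|x|,|y|)$ is $(5,2,1)$ or $(17,1,1)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $v$ be the valuation at a prime of $K$ above $\ell$. If $\ell$ does not split, then $v(u)=v(u_0)=0$, since both elements have norm $1$. For $\ell\ne p$ we have $e(E)=e(E')$, and we apply Lemma~\ref{lem:local} to both curves.

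If $\ell\nmid6d$, the good reduction of $E'$ gives $v(u_0)=0$ and $3\mid v(1-u_0)$, by \eqref{eq:Fw} and \eqref{eq:j}. Since $\gamma$ and $\bar\gamma$ are coprime at $\ell$, it follows that $\ell\nmid\Nm\gamma$ and $3\mid v_\ell(y)$. If $\ell\mid d$ and $\ell>3$, then $v(1-u)=1+6v_\ell(B)$. Hence $3\mid e$ and $v(1-u_0)\ne0$, which forces $\ell\nmid x$. This proves that $\Nm\gamma=2^a3^b$, and it proves (1).

If $2$ does not split, then $C$ is odd and $a\le2$. Suppose that $2$ splits. Then either $a=0$, or $x,y$ are odd, $a\ge3$ and $|v(u_0)|=a-2$. If $2\mid C$, then $|v(u)|=pv_2(C)-2$, so $p\mid e$ and $a\ge3$. If $C$ is odd, then $v(1-u)=1+3v_2(B)$, so $3\mid e$ and $a=0$.

If $3$ does not split, then $3\nmid C$ and $b\le1$. Suppose that $3$ splits, so that $|v(u_0)|=b$. If $3\mid C$, then $|v(u)|=pv_3(C)$, so $p\mid e$ and $b\ge4$. If $3\nmid C$, then $4\mid e$, so $b\le3$ and $b$ is even. This proves (2).

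Now let $\gcd(C,6)=1$. The only units of $K$ are $\pm1$, so $u_0$ is not a unit. By the above, $3$ splits, $b=2$ and $a\le2$. Thus $x^2+dy^2\in\{9,18,36\}$, which gives
\[
(d,|x|,|y|)\in\{(5,2,1),\ (17,1,1),\ (14,2,1),\ (11,5,1),\ (35,1,1)\}.
\]
Let $v$ lie above $2$. For $d=14$ we have $v(1-u)=3+6v_2(B)$ and $v(1-u_0)=2$. For $d=11$ and $d=35$ we have $v(1-u)=1+3v_2(B)$ and $v(1-u_0)=0$. These three cases contradict Lemma~\ref{lem:local}(b).
\end{proof}

\section{Discarding the remaining curves}\label{sec:discard}

\subsection{A sign in the symplectic argument}
We now use the rational curve $\Et$, for which
\[
\Delta(\Et)=-1728\,d^2C^p,\qquad j(\Et)=\frac{1728\,dB^6}{C^p}=1728-\frac{1728A^2}{C^p}.
\]
For $p>163$ the module $\Et[p]$ is irreducible (\cite{Maz}). By modularity and level lowering it arises from a weight $2$ newform of level dividing $2^83^5d^2$. For large $p$ this form has rational coefficients (\cite{Kr97}; the argument is the one giving \eqref{eq:agree}). So there is an isomorphism
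\[
\phi:\Et[p]\longrightarrow W[p],
\]
where $W$ belongs to the finite and computable set $\mathcal W_d$ of elliptic curves over $\Q$ with good reduction outside $6d$.

The map $\phi$ raises the Weil pairing to a power, and it is called \emph{symplectic} if that power is a square modulo $p$. This property is unchanged when both curves are twisted by the same quadratic character. We need the following local criteria.

\begin{thm}[Kraus--Oesterl\'e \cite{KO}, Freitas--Kraus \cite{FK}]\label{thm:symplectic}
Let $p\ge5$ and $\ell\neq p$ be primes, and let $\phi:X[p]\to X'[p]$ be an isomorphism of Galois modules, where $X$ and $X'$ are elliptic curves over $\Q_\ell$.
\begin{enumerate}
\item Suppose that both curves have multiplicative reduction and that $p\nmid v_\ell(j(X))$. Then $\phi$ is symplectic if and only if $v_\ell(j(X))/v_\ell(j(X'))$ is a square modulo $p$.
\item Suppose that $X$ has potentially good reduction, and that either $\ell=3$ and $e\in\{4,12\}$, or $\ell\equiv2\pmod3$ and $e\in\{3,6,24\}$. If $2$, $3$ and $\ell$ are squares modulo $p$, then $\phi$ is symplectic.
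\end{enumerate}
\end{thm}

Part (2) collects the criteria of \cite{FK} for $e=3,4,12,24$. Each of them expresses the symplectic type as a product of some of the symbols $(2/p)$, $(3/p)$, $(\ell/p)$. The case $e=6$ reduces to $e=3$ by a quadratic twist.

\begin{prop}\label{prop:sign}
Let $S_d$ be the set of primes which divide $6d$, or which divide one of the negative integers among the $v_r(j(W))$, for $W\in\mathcal W_d$ and $r\in\{2,3\}$. Suppose that $p$ is large, that $p\equiv3\pmod4$, and that every prime in $S_d$ is a square modulo $p$. Then $\gcd(C,6)=1$.
\end{prop}

\begin{proof}
Suppose that $r\in\{2,3\}$ divides $C$. Then $-v_r(j(\Et))=pv_r(C)-v_r(1728)$ is positive and prime to $p$. Twist both curves over $\Q_r$ so that $\Et$ has multiplicative reduction. Inertia then acts through a group of order $p$, so $W$ has multiplicative reduction too. Put $m=-v_r(j(W))>0$. We get
\[
\frac{v_r(j(\Et))}{v_r(j(W))}\equiv-\frac{v_r(1728)}{m}\pmod p .
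\]
The integers $m$ and $v_r(1728)\in\{3,6\}$ are squares modulo $p$, and $-1$ is not. By Theorem~\ref{thm:symplectic}(1), $\phi$ is not symplectic.

We next find a prime to which Theorem~\ref{thm:symplectic}(2) applies. If $3\nmid C$, then $\Et$ has potentially good reduction at $3$ and $v_3(\Delta)=3+2v_3(d)$ is odd, so $e\in\{4,12\}$. If $3\mid C$, then $3$ splits in $K$, so $d\equiv2\pmod3$ and $d$ has a prime factor $\ell\equiv2\pmod3$. At this prime $\Et$ has potentially good reduction and $v_\ell(\Delta)\in\{2,8\}$, so $e\in\{3,6,24\}$. In both cases $\phi$ is symplectic, a contradiction.
\end{proof}

\subsection{A cubic residue condition}
The following analogue of the classical relations of Barlow and Abel uses the fact that $\beta$ is an exact $p$-th power.

\begin{lemma}\label{lem:barlow}
Suppose that $C$ is odd and that $p$ does not divide the class number of $K$. Then $\beta=\alpha^p$, where $\alpha=A_1+B_1s$ with $A_1,B_1\in\Z$. The integer $B_1$ is a cube or $p^2$ times a cube. If moreover $\ell$ is an odd prime, inert in $K$, with $p\equiv-1\pmod{\ell(\ell^2-1)}$, then $C$ is a cube modulo $\ell$.
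\end{lemma}

\begin{proof}
The elements $\beta$ and $\bar\beta$ are coprime and their product is $C^p$. Hence $\beta=\alpha^p$ for an integer $\alpha$ of $K$ of norm $C$. If $d\equiv3\pmod4$, then $\beta\equiv1\pmod2$ and $(\mathcal O_K/2)^\times$ has order $1$ or $3$, so $\alpha\equiv1\pmod2$. Thus $\alpha\in\Z[s]$ in all cases, and $\gcd(A_1,B_1)=1$.

Expanding $\alpha^p$ gives $B^3=B_1U$, where $U$ is an integer with $U\equiv pA_1^{p-1}\pmod{B_1^2}$. So either $B_1$ and $U$ are coprime, or their greatest common divisor is $p$ and $v_p(U)=1$. Accordingly, $(B_1,U)$ is $(1,1)$ or $(p^2,p)$ up to cubes.

For the last assertion, note that $\ell\nmid C$ and $\alpha^p\equiv\alpha^{-1}=\bar\alpha/C\pmod\ell$. If $\ell\nmid B_1$, this gives $U\equiv-1/C\pmod\ell$. If $\ell\mid B_1$, then again $U\equiv pA_1^{p-1}\equiv-A_1^{-2}\equiv-1/C\pmod \ell$. Since $p\equiv-1$ is a cube modulo $\ell$, so is $U$, and hence so is $C$.
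\end{proof}

\begin{proof}[Proof of Theorem A]
Let $M_d$ be a common multiple of $8$, of the primes in $S_d$, and of $\ell(\ell^2-1)$ for $\ell=13$ and $\ell=37$. Let $p\equiv-1\pmod{M_d}$ be large. By quadratic reciprocity Proposition~\ref{prop:sign} applies, so $\gcd(C,6)=1$. By Theorem~\ref{thm:aux}(3), either $d=5$ and $\Nm(1-u_0)=20/9$, or $d=17$ and $\Nm(1-u_0)=34/9$.

Take $\ell=13$ in the first case and $\ell=37$ in the second. This prime is inert in $K$, and $E$ and $E'$ have good reduction and the same trace of Frobenius there. By Lemma~\ref{lem:barlow}, the norm $\Nm(1-u)=4dB^6/C^p$ is $4d$ times a cube in $\Q_\ell$. By Lemma~\ref{lem:mod9}, $4d$ is then a cube modulo $\ell$ if and only if $\Nm(1-u_0)$ is. This fails in both cases:
\begin{itemize}
\item modulo $13$, the number $20\equiv7$ is not a cube, while $20/9\equiv2^3$ is;
\item modulo $37$, the number $68\equiv(-14)^3$ is a cube, while $34/9\equiv-1/3$ is not, since $3^{12}\equiv10$. \qedhere
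\end{itemize}
\end{proof}

\section{Application to square-free $d\le20$}\label{sec:small}

\subsection{The case $d=10$:}
If $d\not\equiv7\pmod8$ and $d\not\equiv2\pmod3$, then neither $2$ nor $3$ splits in $K$, so $\gcd(C,6)=1$. Theorem~\ref{thm:aux}(3) gives the following.

\begin{thm}
Let $d\ge5$ be square-free, with $d\not\equiv7\pmod8$ and $d\not\equiv2\pmod3$. Then \eqref{eq:main} has no non-trivial primitive solution for large $p$. This applies in particular to $d=10$.
\end{thm}

\subsection{The case $d=11$:}
This is the only place where we rely on a computation of newforms. It is shown in \cite{GPV1} that for $p\ge557$ the curve $E$ is congruent, up to a quadratic twist, to a curve whose $j$-invariant is a root of
\[
531441X^2-37711872000X+1441792000000000 .
\]
The roots are the $j$-invariants of $E_{5,\pm2}$. Modulo the inert prime $13$ this polynomial is $(X-5)^2$, and $5$ is the only supersingular invariant in characteristic $13$. Comparing traces of Frobenius, we see that $E$ is supersingular at $13$. Hence $j(u)\equiv5$ and $13\nmid B$.

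Put $r=A/B^3\in\F_{13}$, so that $u\equiv(r-s)/(r+s)$ with $s^2=2$. The equation $j(w)=5$ has degree $4$, and its roots correspond to $r=\pm1,\pm6$.

Assume that $p\equiv\pm3\pmod7$, and choose $k\ge1$ with $kp\equiv1\pmod{168}$. Then $k\equiv5$ or $9\pmod{14}$. In the notation of Lemma~\ref{lem:barlow} we have $\alpha\equiv\beta^k\pmod{13}$. So $B_1\equiv B^{3k}U_k$, where $U_k$ is the coefficient of $s$ in $(r+s)^k$. Since $(r+s)^{14}=r^2-2\in\{-1,8\}$ is a cube, the class of $U_k$ modulo cubes depends only on $k$ modulo $14$. One computes
\[
(U_5,U_9)=(3,10)\quad\text{for }r=\pm1,\qquad (U_5,U_9)=(2,11)\quad\text{for }r=\pm6 .
\]
All four values lie in the non-trivial coset $\{\pm2,\pm3\}$ of the cubes modulo $13$. By Lemma~\ref{lem:barlow}, $p^2$ must lie in this coset, which means that $p\equiv\pm4,\pm6\pmod{13}$.

\begin{thm}
The equation $x^2+11y^6=z^p$ has no non-trivial primitive solution if $p\ge557$, $p\equiv\pm3\pmod7$ and $p\not\equiv\pm4,\pm6\pmod{13}$.
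\end{thm}

These primes have density $2/9$. Together with the primes $p\equiv3\pmod4$ excluded in \cite{GPV1}, they form a set of density $11/18$.

\subsection{The case $d=14$:}
Let $p$ be large. Since $C$ is odd, Theorem~\ref{thm:aux} gives $x^2+14y^2=2^a3^b$ with $a\le1$ and $b\ge4$. At the prime above $2$ we have $v(1-u)=3+6v_2(B)$. By Lemma~\ref{lem:local}(b), $3$ divides $v(1-u_0)=3+2v_2(y)-a$. If $a=1$ then $y$ is odd and this fails. So $a=0$ and $3\mid v_2(y)$.

The primes above $3$ have order $4$ in the class group, and their fourth powers are generated by $5\pm2s$. Write $(5+2s)^n=x_n+y_ns$. Then $y=\pm y_n$ for some $n\ge1$. For all $k\ge1$ we have
\[
y_{2k}=2x_ky_k,\qquad x_{2k}=2x_k^2-81^k,\qquad \gcd(x_k,42y_k)=1,\qquad v_2(y_k)=1+v_2(k).
\]
The last formula shows that $n=4m$ for some $m$, so $y_n=4x_{2m}x_my_m$. By Theorem~\ref{thm:aux}(1), both $x_m$ and $x_{2m}$ are cubes. But then $x_m\equiv\pm1$ and $x_{2m}\equiv2\pmod9$, and $2$ is not a cube modulo $9$.

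\begin{thm}
The equation $x^2+14y^6=z^p$ has no non-trivial primitive solution for large $p$.
\end{thm}

\subsection{The case $d=15$:}
Let $p$ be large. Here $3\nmid C$, so $C$ is even by Theorem~\ref{thm:aux}(3). We first determine the rational curve $W$, and then compare it with $E'$.

The isomorphism $W[p]\simeq\Et[p]$ gives the following local information.
\begin{itemize}
\item At $2$ we have $p\mid e$, so $W$ has potentially multiplicative reduction.
\item At $5$ we have $3\mid e$, so $W$ has potentially good reduction and $3\nmid v_5(\Delta(W))$.
\item At $3$ the curve $\Et$ has type II and $v_3(\Delta)=5$, so its conductor exponent is $5$. The same is then true of the conductor exponent of $W$. Hence $W$ has type II, IV, IV$^*$ or II$^*$, and Ogg's formula gives $v_3(\Delta(W))\in\{5,7,11,13\}$ for a minimal model.
\item At $3$ the curve $W$ is strongly wild. Indeed, Cardano's formula for the $2$-torsion of $\Et$ gives $\delta=(A-\sqrt{C^p})/(A+\sqrt{C^p})$, whose valuation is $\pm v_3(15B^6)$.
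\end{itemize}

\begin{lemma}\label{lem:isogeny}
The curve $W$ has a rational isogeny of degree $3$.
\end{lemma}

\begin{proof}
Let $G\subset\mathrm{PGL}_2(\F_3)=S_4$ be the image of $\Gal_\Q$ acting on the four subgroups of order $3$ of $W$. The quotient $S_4\to S_3$ corresponds to the Galois closure of $k=\Q(\sqrt[3]{\Delta(W)})$ (\cite[\S5.3]{Ser}). By the valuations found above,
\[
k=\Q(\sqrt[3]m)\qquad\text{with } m\in\{15,30,45,60,90,150\}.
\]
So $G$ maps onto $S_3$. Either it fixes a point, as claimed, or $G=S_4$. Assume the latter.

The decomposition groups at $2$, $3$, $5$ and $\infty$ each fix a point. At $2$ this follows from the Tate parametrization, and at $\infty$ the group is generated by a transposition. At $3$ the wild inertia group, and at $5$ the inertia group, is a normal subgroup of order $3$; the normalizer in $S_4$ of such a subgroup fixes a point.

View $k$ as the fixed field of $D=\langle(12),(1324)\rangle$, and let $k'$ be the fixed field of $D'=\langle(12),(34)\rangle$. No element of $D\setminus D'$ has a fixed point. So $k'/k$ is a quadratic extension in which all places above $2,3,5,\infty$ split, and it is unramified elsewhere. The six fields listed above have class numbers $2,3,1,3,3,3$ respectively (\cite{Sel}). Hence $m=15$, the field $k'$ is the Hilbert class field of $k$, and the primes above $2$ split in it.

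Now make the same construction with the curve $\Et_{7,1}:y^2=x^3+45x+210$. Its cubic field is also $\Q(\sqrt[3]{15})$, and the argument at $3$, $5$ and $\infty$ is unchanged. Its $j$-invariant is $405$, so a quadratic twist of it has good ordinary reduction at $2$. There Frobenius has trace $\pm1$ and determinant $2$, so it acts as a $4$-cycle. Thus the image is $S_4$, and we obtain an everywhere unramified quadratic extension of $k$ in which a prime above $2$ is inert. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:eleven}
We have $11\mid xy$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:isogeny}, $W$ is a quadratic twist of $F_w$ for some $w\in\Q$. By Lemma~\ref{lem:local} and the local information above, $w$ is a unit at every odd prime, $v_2(w)\ne0$, and $w\equiv1\pmod{15}$. So $w=16^k$ with $k\ne0$. After a $3$-isogeny we may assume that $k>0$.

Good reduction outside $30$ implies that $3\mid v_\ell(16^k-1)$ for all primes $\ell>5$. The factors in
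\[
16^k-1=(2^k-1)(2^k+1)(4^k+1)
\]
are pairwise coprime, so one of them is prime to $15$, and it is then a cube $t^3$. Thus $t^3\pm1$ is a power of $2$. Its odd factor $t^2\mp t+1$ must be $1$, which forces $t=1$ and $k=1$. Therefore $j(W)=j(16)=-405\cdot143^3/16$, which vanishes modulo $11$.

The supersingular invariants in characteristic $11$ are $0$ and $1728$. The prime $11$ is inert in $K$, so it does not divide $C$. Since $W$ is supersingular at $11$, so is $\Et$, and the formulas for $j(\Et)$ give $11\mid AB$. Then $u\equiv\pm1\pmod{11}$, and $j(E)$ is congruent to $0$ or to $54000\equiv1728$. Hence $E$ is supersingular at $11$, and so is $E'$. By \eqref{eq:j}, $u_0$ is congruent to $1$, $5$, $9$ or $-1$ modulo $11$. As $u_0$ has norm $1$, it is congruent to $\pm1$. This means that $11\mid xy$.
\end{proof}

At the prime above $3$ we have $v(1-u)=1+6v_3(B)$, so $E$ and $E'$ are strongly wild. By Lemma~\ref{lem:local}(d),
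\begin{equation}\label{eq:at3}
3\nmid x\qquad\text{and}\qquad v_3(y)\not\equiv1\pmod3 .
\end{equation}
So $x^2+15y^2=2^a$ with $x,y$ odd. The primes above $2$ have order $2$ in the class group, and their squares are generated by $(1\pm s)/2$. Write $((1+s)/2)^n=(x_n+y_ns)/2$. Then $(x,y)=(\pm x_n,\pm y_n)$ for some $n\ge1$. For all $k\ge1$ we have $\gcd(x_k,30y_k)=1$ and
\[
y_{2k}=x_ky_k,\qquad x_{2k}=x_k^2-2\cdot4^k,\qquad y_{3k}=3y_k(4^k-5y_k^2).
\]
The Lucas sequence $y_k$ begins $1,1,-3,-7,5,33$. Hence $y_k$ is divisible by $3$, $7$, $11$ exactly when $k$ is divisible by $3$, $4$, $6$ respectively.

By Lemma~\ref{lem:eleven} we have $11\mid y_{2n}$, so $n=3m$ for some $m$. The integer $R=4^m-5y_m^2$ is prime to $30y_m$, so it is a cube by Theorem~\ref{thm:aux}(1). By \eqref{eq:at3} we have $3\mid y_m$, that is, $3\mid m$. Then $R\equiv1-5y_m^2\pmod7$. For $y_m^2\equiv1,2,4$ this gives $R\equiv3,5,2$, none of which is a cube modulo $7$. So $7\mid y_m$ and $4\mid m$.

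We can therefore write $n=4k$ with $3\mid k$. From $y_n=x_{2k}x_ky_k$ and Theorem~\ref{thm:aux}(1) we get $x_k=X^3$ and $x_{2k}=Y^3$ with $X,Y$ odd. Thus
\[
(X^2)^3+(-Y)^3=2\,(4^{k/3})^3 .
\]
By Euler's theorem on sums of two cubes equal to twice a non-zero cube, $X^2=-Y=4^{k/3}$. This is impossible because $X$ is odd.

\begin{thm}
The equation $x^2+15y^6=z^p$ has no non-trivial primitive solution for large $p$.
\end{thm}

This completes the proof of Theorem B.

\subsection{The cases $d=5$, $7$ and $17$:}
For these values we prove only Theorem A, because of the identities \eqref{eq:identities}. For $d=17$ no exponents were excluded in \cite{GPV1}.

\begin{remark}\label{rem:57}
The arXiv version of \cite{GPV1} states stronger results for $d=5$ and $d=7$. We have not used them, because one step in each proof seems to us incomplete. For $d=5$, a curve $E_{13}$ is discarded for lacking a point of order $3$. However, it is a quadratic twist of $E_{79,2}$, which has such a point. For $d=7$, the symplectic criterion is applied at the two primes above $2$, with the discriminant valuations of $E$ at these primes taken to be congruent modulo $p$. By \eqref{eq:j} the values of $-v(j(E))$ there are congruent to $-2$ and $-6$. Their ratio is $3$, as it is for the curves to be discarded, so the comparison gives no contradiction. The same step occurs there for $d=15$. The proofs given above for these three values do not depend on those arguments.
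\end{remark}

\end{document}
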